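\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\gep}{\varepsilon}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[The maximum of a log-correlated field on a fractal]{The maximum of a log-correlated field on a fractal set and critical Gaussian multiplicative chaos}
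\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y_\gep$ be the mollification of a $\log$-correlated Gaussian field on $\bbR^d$, and let $K$ be a homogeneous compact set of dimension $\alpha\in(0,d]$, deterministic or independent of the field. We prove that $\max_K Y_\gep$, once centered, converges to a Gumbel variable shifted by the logarithm of the mass of a critical Gaussian multiplicative chaos. This chaos, which we construct, has parameter $\sqrt{2\alpha}$ and its reference measure is the Minkowski measure of $K$. The covering numbers of $K$ may differ from $r^{-\alpha}$ by a factor $e^{\rho(\log 1/r)}$, where $\rho$ is any H\"older function with exponent smaller than one. This includes sets on which the derivative martingale degenerates. The result applies to all self-similar sets with the open set condition, to SLE curves and to Brownian paths. Along a planar Brownian path the centering is $2\log\frac1\gep-\frac54\log\log\frac1\gep+O(1)$, and the shift is given by the clock of critical Liouville Brownian motion.
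\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a centered Gaussian field on $\bbR^d$ whose covariance is $\log\frac1{|x-y|}$ plus a continuous function, and let $Y_\gep$ be its mollification at scale $\gep$. Kahane's Gaussian multiplicative chaos \cite{Kah} with parameter $\gamma$ and reference measure $\mu$ is obtained by normalizing $e^{\gamma Y_\gep}\dd\mu$ and letting $\gep\to0$. For the Lebesgue measure the value $\gamma=\sqrt{2d}$ is critical. One of the main reasons to study the critical chaos is that it governs the extreme values of the field. For star-scale invariant fields this was established in three steps.
\begin{itemize}
\item[(i)] In \cite{DRSV1} the critical chaos was constructed as the limit of the derivative martingale, and it was conjectured to describe the maximum.
\item[(ii)] In \cite{DRSV2} it was identified with the limit of the critical martingale multiplied by $\sqrt t$, where $t=\log(1/\gep)$.
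\item[(iii)] In \cite{Mad} the conjecture was proved. The maximum over a cube, centered by $\sqrt{2d}\,t-\frac3{2\sqrt{2d}}\log t$, converges to a Gumbel variable shifted by a multiple of the logarithm of the mass of the chaos.
\end{itemize}
Lattice counterparts are found in \cite{BDZ,DRZ,BL}, and \cite{SZ} allows for local defects such as those of a supercritical percolation cluster. In all of these works the maximum is taken over a set which fills a positive fraction of space.

Lacoin \cite{Lac} extended (i) and (ii) to singular measures, with the same parameter $\sqrt{2d}$. Roughly, his condition allows a ball of radius $r$ to have mass $r^de^{\rho(\log1/r)}$, provided that $\int^\infty\rho(u)u^{-3/2}\dd u<\infty$. It covers the occupation measure of planar Brownian motion, which is needed for critical Liouville Brownian motion \cite{RV}. He also gave Cantor sets, just beyond this integral test, on which the limits in (i) and (ii) vanish. Two questions arise. Does the critical chaos of a singular measure describe the maximum of the field on its support? And what happens in dimension smaller than $d$, or when the integral test fails?

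We answer both questions for homogeneous sets. Suppose that about $e^{\alpha n+\rho(n)}$ balls of radius $e^{-n}$ are needed to cover $K$, and that the normalized volume of the neighborhoods of $K$ converges to a measure $\mu$. Set $\gamma=\sqrt{2\alpha}$. We construct a critical chaos $D$, formally $e^{\gamma X}\dd\mu$, and we prove that for a deterministic centering $m_\gep$
\begin{equation}\label{informal}
\lim_{\gep\to0}\bbP\Big[\max_K Y_\gep\le m_\gep+x\Big]=\bbE\big[\exp\big(-e^{-\gamma x}D(K)\big)\big].
\end{equation}
The only condition on $\rho$ is that it is H\"older with some exponent smaller than one. Thus the integral test marks the end of a particular normalization, but not of the critical chaos, nor of its link with extremes. As far as we know, \eqref{informal} is new even for the middle-third Cantor set.

The function $\rho$ acts like a time-dependent branching rate. For branching processes, such inhomogeneities are known to change the centering in many ways \cite{MZ,Mal,ABGH}. Those results rely on ballot or Airy asymptotics for particular families of profiles. No explicit asymptotics are available for a general $\rho$, and we replace them with convexity arguments.

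\section{Model and results}

\subsection{The field and its approximations}
We work with the class of fields used in \cite{Lac}. Let $\psi\in C_c^\infty(\bbR^d)$ be radial, nonnegative, positive definite and supported in the closed unit ball $B(0,1)$, with $\psi(0)=1$. Given $\eta_1\in[0,1]$ and $\eta_2>0$, let $\bar X$ be the centered Gaussian field with the almost star-scale invariant covariance
$$\int_0^\infty(1-\eta_1e^{-\eta_2s})\,\psi(e^s(x-y))\,\dd s .$$
We set $X=X_0+\bar X$, where $X_0$ is a continuous random function independent of $\bar X$. Cutting the integral into pieces of unit variance, we write $\bar X=\sum_{j\ge1}\Delta_j$. The \emph{layers} $\Delta_j$ are independent, and $\Delta_j$ has covariance $\int_{j-1}^j\psi(e^{s'}(x-y))\dd s$, where $s'\in[s,s+\eta_1/\eta_2]$ solves $\int_0^{s'}(1-\eta_1e^{-\eta_2u})\dd u=s$. We set
$$X_n:=X_0+\Delta_1+\dots+\Delta_n,\qquad Y_\gep:=\theta_\gep*X,$$
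where $\theta_\gep=\gep^{-d}\theta(\cdot/\gep)$ and $\theta$ is a smooth radial probability density supported in $B(0,1)$.

\begin{rem}
By \cite[Section 4]{AJJ}, a non-degenerate $\log$-correlated field on a bounded simply connected domain, whose covariance remainder is bounded above and lies in $L^2\cap H^{d+}_{\rm loc}$, has this form on every compact subset. Our results therefore apply to the planar Gaussian free field, on sets which stay away from the boundary.
\end{rem}

\subsection{Our assumptions on the set}
We fix $\alpha\in(0,d]$ and exponents $\omega\in(\frac12,1)$ and $\zeta\in(0,1-\omega)$. We also fix a sequence $\rho$ with $\rho(0)=0$ and
\begin{equation}\label{holder}
|\rho(i)-\rho(j)|\le A|i-j|^\omega\qquad\text{for all integers } i,j\ge0.
\end{equation}
Sequences which satisfy such a bound are called $\omega$-H\"older. Throughout,
$$\gamma:=\sqrt{2\alpha},\quad h(n):=\alpha n+\rho(n),\quad t:=\log(1/\gep),\quad T:=\lfloor t\rfloor,\quad \la n\ra:=n\wedge(T-n).$$
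Let $K$ be a nonempty compact set. We write $K^r$ for its closed $r$-neighborhood, and $N(K,r)$ for the least number of balls of radius $r$, centered in $K$, that cover $K$. For a finite union $F$ of closed balls we set
$$\nu^F_\gep:=\gep^{-d}e^{-h(T)}\int_{O(d)}\mathrm{Leb}|_{K+\gep OF}\ \dd O,\qquad \nu_\gep:=\nu_\gep^{B(0,1)},$$
where $\dd O$ is the Haar probability measure. The set $K$ may be random. We assume that it is measurable, together with the objects below, with respect to a $\sigma$-field $\cF_0$ independent of $(X_0,\bar X)$.
\begin{itemize}
\item[(H1)] The variables $\Theta_\gep:=\max_{0\le n\le T}e^{-h(n)-\la n\ra^\zeta}N(K,e^{-n})$ are tight as $\gep\to0$.
\item[(H2)] For every $\eta>0$ there are a constant $L$ and sets $K'_\gep\subset K^\gep$ such that, for small $\gep$ and with probability at least $1-\eta$, we have $\nu_\gep(K^\gep\setminus K'_\gep)\le\eta$ and
$$\nu_\gep^{\otimes2}\big\{(x,y)\in(K'_\gep)^2:|x-y|\le e^{-n}\big\}\le Le^{-h(n)+\la n\ra^\zeta}\quad\text{for all } n\le T.$$
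\item[(H3)] There is an almost surely nonzero finite measure $\mu$ such that, for every $F$, $\nu^F_\gep-v_\gep(F)\mu\to0$ weakly in probability. Here the numbers $v_\gep(F)$ are deterministic and stay bounded away from $0$ and $\infty$.
\end{itemize}
Assumption (H1) bounds the covering numbers. Assumption (H2) is an energy condition, as in \cite{Lac}, which says that the mass is spread over about that many balls. Assumption (H3) is a weak form of Minkowski measurability, in which $v_\gep(F)$ need not converge. Note that $\nu_\gep(\bbR^d)\le C\Theta_\gep$ and that $\mu$ is carried by $K$.

\subsection{Convergence of the critical chaos and of the maximum}
We set $M_n(\dd x):=e^{\gamma X_n(x)-\alpha n}\mu(\dd x)$.

\begin{theorem}\label{chaos}
Assume {\rm(H1)--(H3)}. There is a deterministic sequence $c_n>0$ such that $M_n/c_n$ converges weakly in probability to a finite measure $D$. Almost surely, $D$ has the same topological support as $\mu$.
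\end{theorem}

Our main result is the following.

\begin{theorem}\label{main}
Assume {\rm(H1)--(H3)}. There are deterministic numbers $m_\gep$ such that, for every bounded continuous function $\varphi$ and every event $\cA$,
\begin{equation}\label{maineq}
\lim_{\gep\to0}\bbP\Big[\cA\cap\Big\{\max_K\,(Y_\gep+\varphi)\le m_\gep\Big\}\Big]=\bbE\Big[\ind_{\cA}\exp\Big(-\int e^{\gamma\varphi}\,\dd D\Big)\Big].
\end{equation}
We have $m_\gep=\gamma T+\beta_T+O(1)$, where $\beta$ is the sequence of Lemma \ref{barrier}. In particular $m_\gep=\gamma t+\rho(T)/\gamma+O(t^{2\omega-1})$. If $\rho$ is H\"older with an exponent smaller than $\frac12$, then $c_n\asymp n^{-1/2}$ and
\begin{equation}\label{bramson}
m_\gep=\gamma t+\frac{\rho(T)}\gamma-\frac3{2\gamma}\log t+O(1).
\end{equation}
\end{theorem}

\begin{rem}
Constant $\varphi$ give \eqref{informal}. Approximating step functions from above and below shows that the maxima over disjoint $D$-continuity sets are asymptotically independent Gumbel variables given $D$. Hence the location of the maximum converges in law to a sample from $D/D(K)$. We do not study the shape of the field around its high points. Nor do we claim that the deterministic $O(1)$ term in \eqref{bramson} converges, since $v_\gep$ may oscillate.
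\end{rem}

\subsection{Applications}

\begin{corollary}\label{appl}
Theorems \ref{chaos} and \ref{main} hold in the following cases.
\begin{itemize}
\item[(a)] $K$ is a self-similar set of dimension $\alpha>0$ with the open set condition, $\mu$ is its Hausdorff measure, and $\rho=0$.
\item[(b)] $K=\Gamma([0,1])$, $\mu$ is the occupation measure of $\Gamma$ on $[0,1]$, and $\rho=0$. Here $\Gamma$ is two-sided whole-plane $\mathrm{SLE}_\kappa$, $\kappa\in(0,8)$, in its natural parametrization $(\alpha=1+\kappa/8)$, or a fractional Brownian motion with Hurst index $H>1/d$ $(\alpha=1/H)$. The latter case includes Brownian motion in dimension $d\ge3$.
\item[(c)] $K$ is a planar Brownian path on $[0,1]$, $\mu$ is its occupation measure, $\alpha=2$ and $\rho(n)=-\log(n+1)$. Thus $m_\gep=2t-\frac54\log t+O(1)$.
\item[(d)] $K\subset[0,1]$ is the symmetric Cantor set whose $2^n$ intervals of generation $n$ have length $2^{-n}e^{-\vartheta(n)}$, $\mu$ is its uniform measure, and $\alpha=1$. Here $\vartheta(0)=0$ and $\vartheta$ is strictly increasing and H\"older with any exponent smaller than one.
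\end{itemize}
\end{corollary}

In case (c), $\mu$ satisfies the condition of \cite{Lac}, so $\sqrt nM_n$ also has a nontrivial limit. It follows that, for $X_0=0$, $D$ is a constant multiple of the chaos of \cite{Lac}, and $D(K)$ is a multiple of the clock of critical Liouville Brownian motion at time $1$. Case (d) contains the sets of \cite[Section 2.5]{Lac} on which $\sqrt nM_n\to0$, as well as $\vartheta(n)=n^a$ for every $a<1$.

\subsection{Organization of the paper}

\subsubsection*{Outline of the proof}
As usual since \cite{Bra}, we keep the trajectories $j\mapsto X_j(x)$ below a barrier. From \cite{Lac,Lac2} we borrow the use of a second, lower barrier and of a conditional variance estimate to construct the chaos. Three further ingredients are needed.

First, the probability that a Gaussian walk stays below a barrier is a log-concave function of the barrier \cite{Prek}. We deduce entropic repulsion for all H\"older barriers from this fact, and a ratio limit theorem from monotonicity. Second, we choose the barrier by a fixed point argument, so that about one ball of each scale reaches it. This is close in spirit to the cutoff of Brunet and Derrida \cite{BD}. Third, we study the volume of the set of high points near $K$, by a compound Poisson approximation in the manner of \cite{AGG,BCL}. Expanding its intensity and using inclusion--exclusion, we find that the local geometry of $K$ enters only through the measures $\nu_\gep^F$.

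\subsubsection*{Summary of the content of each section}
Section \ref{prelim} collects the technical estimates, which are proved in Appendix \ref{app}. Theorem \ref{chaos} is proved in Section \ref{secchaos}, Theorem \ref{main} in Section \ref{secmax}, and Corollary \ref{appl} in Section \ref{secappl}.

\section{Technical preliminaries}\label{prelim}

From now on we assume that $X_0=0$. The general case follows by conditioning on $X_0$ and absorbing it into $\varphi$, because $\theta_\gep*X_0\to X_0$ uniformly on compact sets. We set $\cF_n:=\cF_0\vee\sigma(\Delta_1,\dots,\Delta_n)$ and write $\bbE_0$, $\bbP_0$ for conditioning on $\cF_0$.

\subsection{Random walk below a H\"older barrier}
Let $S$ be a walk with standard Gaussian steps $\xi_j=S_j-S_{j-1}$. Given a sequence $\beta$, we call $u_j:=\beta_j-S_j$ the \emph{depth}. For $k\le n$ and $y,\lambda\ge0$ we set
$$Z^\lambda_{k,n}(y):=\bE\big[e^{-\lambda u_n}\,;\ u_j\ge0\ \ \forall j\in[k,n]\ \big|\ u_k=y\big]=\int_0^\infty p_{k,n}(y,y')e^{-\lambda y'}\dd y',$$
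where $p_{k,n}$ is the transition density of the killed depth. Let $\bQ^\lambda$ be the probability measure obtained by normalizing the weight in this expectation, and let $Z_n:=Z^1_{0,n}(0)$. We add $\beta$ as an argument when needed. Set $\omega':=2-1/\omega\in(0,1)$.

\begin{lemma}\label{walk}
Let $\beta$ be $\omega$-H\"older and $\lambda\in\{0,1\}$, and consider the time interval $[0,n]$. The following holds, with constants which depend on $\beta$ only through its H\"older constant.
\begin{itemize}
\item[(i)] $e^{-\lambda y}\le Z^\lambda_{0,n}(y)/Z^\lambda_{0,n}(0)\le e^{Cy^{\omega'}}$ and $p_{0,n}(0,y)\le Ce^{Cy^{\omega'}}Z_n$.
\item[(ii)] From any depth $y$, $\bQ^1[e^{v\xi_j}]\le e^{C|v|+v^2/2}$ for $v\in\bbR$, and $\bQ^1[u_j]\le y+Cj^\omega$.
\item[(iii)] If $g_0=0$ and $|g_i-g_j|\le B|i-j|^\tau$ with $0<\tau\le\omega$, then
$$\big|\log Z^\lambda_{0,n}(0;\beta+g)-\log Z^\lambda_{0,n}(0;\beta)\big|\le C_B\sum_{j=1}^nj^{\tau+\omega-2}.$$
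\item[(iv)] If $0<\chi<1-\omega$ and the initial depth is at most $B$, then for $k\ge1$
$$\bQ^1\big[\exists j\in[k,n-k]:u_j<2(j\wedge(n-j))^\chi\big]+\bQ^0\big[\exists j\in[k,n]:u_j<2j^\chi\big]\le C_Bk^{\chi+\omega-1}.$$
\end{itemize}
\end{lemma}

The lemma applies to any time interval by translation. By (i) and the Markov property,
\begin{equation}\label{supermult}
Z^\lambda_{0,N}(0)\ge Z_n\,Z^\lambda_{n,N}(0)\qquad\text{for } n\le N,\ \lambda\in\{0,1\}.
\end{equation}

\begin{lemma}\label{ratio}
Let $\beta$ be $\omega$-H\"older and $\omega_1:=(1+\omega)/2$. For each $k\ge0$ there is a positive continuous function $H_k$ on $[0,\infty)$ such that
$$\lim_{n\to\infty}\frac{Z^0_{k,n}(y)}{Z^0_{0,n}(0)}=\lim_{n\to\infty}\frac{p_{k,n}(y,y')}{p_{0,n}(0,y')}=H_k(y),$$
locally uniformly in $y$ and uniformly in $y'\in[0,n^{\omega_1}]$.
\end{lemma}

\subsection{The choice of the barrier}

\begin{lemma}\label{barrier}
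There is an $\omega$-H\"older sequence $\beta$ with $\beta_0=0$ such that
$$\sup_n|\gamma\beta_n-\rho(n)-\log Z_n(\beta)|<\infty .$$
It satisfies $\gamma\beta_n=\rho(n)+O(n^{2\omega-1})$. If $\rho$ is H\"older with an exponent smaller than $1-\omega$, one can take $\gamma\beta_n=\rho(n)-\frac32\log(n+1)$.
\end{lemma}

We fix this $\beta$ and an exponent $\chi\in(\zeta,1-\omega)$. If $\rho$ is H\"older with an exponent smaller than $\frac12$, we first decrease $\omega$ so that the explicit choice is available. We set
$$\beta^+_j:=\beta_j+\la j\ra^\chi\ \ (j\le T),\qquad\bar\beta_j:=\beta_j+j^\chi,$$
and we let $b_j$, $b^+_j$, $\bar b_j$ be the sequences $\beta_j$, $\beta_j^+$, $\bar\beta_j$ increased by $\gamma j$. Since $\chi+\omega<1$, Lemma \ref{walk}(iii) gives
\begin{equation}\label{key}
e^{-\alpha n-\gamma\beta_n}Z_n(\tilde\beta)\asymp e^{-h(n)}\qquad\text{for }\tilde\beta\in\{\beta,\beta^+,\bar\beta\}.
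\end{equation}

\subsection{Estimates for the field}
The layers are smooth, stationary and isotropic, and those with $j>n$ have range of dependence at most $e^{-n}$. For a multi-index $a$,
\begin{equation}\label{layers}
\|\partial^a\Delta_j(x)\|_{2}\le C_ae^{|a|j},\qquad \|\partial^a(\theta_\gep*\Delta_j)(x)\|_{2}\le C_a\gep^{-|a|}(\gep e^{j})^{-d/2}.
\end{equation}
We call a field $(G(z))_{z\in B(0,1)}$ \emph{tame} if $G=\sum_jG_j$, where $G_j$ is a linear functional of $\Delta_j$ and $\sum_j\sup_z(\|G_j(z)\|_2+\|\nabla G_j(z)\|_2)$ is bounded by a constant. A single Gaussian variable is viewed as a constant field. By \eqref{layers}, the fields
$$X_n(x+2e^{-n}z)-X_{n-1}(x),\qquad Y_\gep(x+3e^{-T}z)-X_T(x),\qquad\gep\,\partial_iY_\gep(x+3e^{-T}z)$$
are tame, uniformly in $x$, $n$ and $\gep$. So are the fields obtained from them by dropping some layers.

\begin{lemma}\label{tilt}
Let $\tilde\beta$ be $\omega$-H\"older and $\tilde b_j=\gamma j+\tilde\beta_j$. Given points $x_i$ and $y\ge0$, set $U_j=\tilde b_k-y+\sum_{i=k+1}^j\Delta_i(x_i)$. Then
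\begin{equation}\label{tilteq}
\bbE\big[e^{(\gamma+1)(U_n-\tilde b_n)}\,;\ U_j\le\tilde b_j\ \ \forall j\in[k,n]\big]=e^{-\alpha(n-k)-\gamma(\tilde\beta_n-\tilde\beta_k+y)}Z^1_{k,n}(y;\tilde\beta).
\end{equation}
Let $\bbQ$ be the probability obtained by normalizing the weight on the left. Under $\bbQ$, the walk $U_j-\gamma j$ has law $\bQ^1$, and $\bbQ[e^{\sup|G|}]\le C$ for every tame $G$, uniformly in $k,n,y$.
\end{lemma}

\begin{lemma}\label{cross}
Assume {\rm(H1)}.
\begin{itemize}
\item[(i)] For $q\ge0$, $\ \bbP_0\big[\exists n\le T,\ \exists x\in K^{e^{-n}}:X_n(x)>b^+_n+q\big]\le C\Theta_\gep e^{-\gamma q/2}$.
\item[(ii)] The following variables are tight as $\gep\to0$:
$$\Sigma_\gep:=\sup_{z\in K^\gep}e^{(\gamma+1)(Y_\gep(z)-b_T)}\Big(1+\gep\sup_{B(z,\gep)}|\nabla Y_\gep|\Big).$$
\end{itemize}
\end{lemma}

Since $b^+\le\bar b$, letting $\gep\to0$ in (i) shows that the events
$$\Omega_q:=\{X_j(x)\le\bar b_j+q/3\ \ \forall j\ge0,\ \forall x\in K\}$$
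satisfy $\bbP[\Omega_q]\to1$ as $q\to\infty$.

\section{Convergence of the critical martingale}\label{secchaos}

\subsection{The main statement}
In this section $Z$ and $H_k$ refer to the barrier $\bar\beta$. We set $c_n:=Z^0_{0,n}(0)$. When $\beta$ is the explicit barrier, Lemma \ref{walk}(iii) compares $c_n$ with its value for a flat barrier, so that $c_n\asymp n^{-1/2}$. Given $q\ge3$ and a continuous $\varphi$ with $|\varphi|\le q/3$, we set $u_j(x):=\bar b_j+q-\varphi(x)-X_j(x)$ and
$$\cD_k(x):=e^{\gamma(\varphi+X_k)(x)-\alpha k}\,H_k(u_k(x))\,\ind_{\{u_j(x)\ge0\ \forall j\le k\}}.$$

\begin{proposition}\label{chaosprop}
Theorem \ref{chaos} holds with this choice of $c_n$. Moreover, on the event $\Omega_q$, $\mu(\cD_k)$ converges in probability to $D(e^{\gamma\varphi})$ as $k\to\infty$.
\end{proposition}

\subsection{Proof of Proposition \ref{chaosprop}}
We first transfer (H2) to $\mu$. Take a sequence $\gep\to0$ along which $v_\gep(B(0,1))\to v>0$ and $\nu_\gep\to v\mu$ almost surely. With probability at least $1-\eta$ the event in (H2) occurs infinitely often, and we may take a limit point of $v^{-1}\nu_\gep|_{K'_\gep}$. Hence, almost surely, there are measures $\mu'\le\mu$ with $(\mu-\mu')(\bbR^d)$ arbitrarily small and
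\begin{equation}\label{muenergy}
\mu'^{\otimes2}\{|x-y|\le e^{-n}\}\le L'e^{-h(n)+n^\zeta}\quad\text{for all } n,
\end{equation}
for some $L'=L'(\mu')<\infty$. We now condition on $\cF_0$. For $1\le k\le N$ let
$$W_N(x):=c_N^{-1}e^{\gamma(\varphi+X_N)(x)-\alpha N}\ind_{\{u_j(x)\ge0\ \forall j\le N\}},\qquad W^-_N(x):=W_N(x)\ind_{\{u_j(x)\ge2j^\chi\ \forall j\in[k,N]\}}.$$
By the Cameron--Martin formula,
$$\bbE[W_N(x)\,|\,\cF_n]=e^{\gamma(\varphi+X_n)(x)-\alpha n}\,\ind_{\{u_j(x)\ge0\ \forall j\le n\}}\,Z^0_{n,N}(u_n(x))/c_N .$$
For $n=k$ this converges to $\cD_k(x)$ as $N\to\infty$, by Lemma \ref{ratio}. By Lemma \ref{walk}(i), \eqref{supermult} and \eqref{key},
\begin{equation}\label{condW}
\bbE[W_N(x)\,|\,\cF_n]\le C_q\,e^{h(n)+\gamma n^\chi-\frac34\gamma u_n(x)}\ind_{\{u_n(x)\ge0\}}.
\end{equation}
In particular $\cD_k\le C_{q,k}$. Lemma \ref{walk}(i) and (iv) also give
\begin{equation}\label{firstW}
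e^{-\gamma q}\le\bbE_0[W_N(x)]\le C_q,\qquad\bbE_0[W_N(x)-W_N^-(x)]\le C_qk^{\chi+\omega-1}.
\end{equation}

If $|x-y|>e^{-n}$, then $W^-_N(x)$ and $W^-_N(y)$ are independent given $\cF_n$. For $k\le n\le N$, \eqref{condW} then yields
$$\bbE_0[W^-_N(x)W^-_N(y)]\le C_qe^{h(n)-\gamma n^\chi/2}.$$
For $n=N$ this bound holds for all $x,y$. Let $f\ge0$ be bounded and continuous. Pairs with $|x-y|>e^{-k}$ are uncorrelated given $\cF_k$. Summing over the other scales and using \eqref{muenergy},
$$\bbE_0\big[\mathrm{Var}\big(\mu'(fW^-_N)\,\big|\,\cF_k\big)\big]\le C_{q,f}L'\sum_{n\ge k}e^{n^\zeta-\gamma n^\chi/2}.$$
This tends to zero as $k\to\infty$, because $\chi>\zeta$. By \eqref{firstW}, replacing $\mu'$ by $\mu$ and $W^-_N$ by $W_N$ has a small cost in $L^1$. We obtain
$$\lim_{k\to\infty}\limsup_{N\to\infty}\bbE_0\big|\mu(fW_N)-\mu(f\cD_k)\big|=0 .$$
Thus $\mu(fW_N)$ and $\mu(f\cD_k)$ converge in $L^1(\bbP_0)$ to a common limit, whose mean is at least $e^{-\gamma q}\mu(f)$.

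On $\Omega_q$ we have $\mu(fW_N)=M_N(fe^{\gamma\varphi})/c_N$. Taking $\varphi=0$ and $q\to\infty$, we find that $M_N(f)/c_N$ converges in probability for every $f$. As all the measures are carried by $K$, this gives the weak convergence to a finite measure $D$. Taking $f=1$ and a general $\varphi$ gives the second claim.

Finally, $M_N(f)/c_N\ge\mu(fW_N)$ when $\varphi=0$, so $\bbP_0[D(f)>0]>0$ if $\mu(f)>0$. Removing finitely many layers changes $M_N(f)$ by a factor which stays bounded away from $0$ and $\infty$. Kolmogorov's zero--one law therefore gives $\bbP_0[D(f)>0]=1$. Applying this to a countable family of functions $f$ identifies the support. \qed

\section{Convergence of the maximum}\label{secmax}

\subsection{The main statement}
We fix $q\ge3$, a continuous $\varphi$ with $|\varphi|\le q/3$, and $\delta\in(0,1]$. It is convenient to make the first $n_*:=\lfloor T/2\rfloor$ layers locally constant. Take a cubic grid of mesh $e^{-3T/4}$, with an independent uniform shift which we include in $\cF_0$. Let $[z]$ be the center of the cube containing $z$, and set
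$$U_j(z):=\varphi([z])+X_{j\wedge n_*}([z])+\sum_{n_*<i\le j}\Delta_i(z),\qquad\tilde Y(z):=U_{n_*}(z)+\sum_{i>n_*}\theta_\gep*\Delta_i(z).$$
On a fixed ball, $\bbE\sup|\nabla\Delta_j|\le C\sqrt j\,e^j$. Therefore
\begin{equation}\label{discr}
\sup_{K^1}\Big(|\tilde Y-Y_\gep-\varphi|+\max_{j\le T}|U_j-X_j-\varphi|\Big)\to0\quad\text{in probability.}
\end{equation}
Let $\tilde u_j(z):=b^+_j+q-U_j(z)$. For $j\le n_*$ we have $b_j^+=\bar b_j$, so that $\tilde u_j(z)=u_j([z])$. We study
$$V:=\int w\,\dd\fm,\quad\text{where}\quad w(z):=\ind_{\{\tilde Y(z)>b_T,\ \tilde u_j(z)\ge0\ \forall j\le T\}},\quad \fm:=\gep^{-d}\,\mathrm{Leb}|_{K^{\delta\gep}}\le e^{h(T)}\nu_\gep.$$

\begin{proposition}\label{poisson}
For $s>0$ there are deterministic numbers $a_\gep=a_\gep(q,\delta,s,k)\ge0$, bounded as $\gep\to0$ and not depending on $\varphi$, such that
$$\lim_{k\to\infty}\limsup_{\gep\to0}\bbE\Big|\,\bbE[e^{-sV}\,|\,\cF_k]-e^{-a_\gep\mu(\cD_k)}\Big|=0 .$$
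\end{proposition}

\begin{lemma}\label{lower}
If $q$ is large, $\varphi\equiv q/3$ and $\delta=1$, then $\liminf_{\gep\to0}\bbP[V>0]>0$.
\end{lemma}

\subsection{Proof of Theorem \ref{main}}
Set $\cM(\varphi):=\max_K(Y_\gep+\varphi)-b_T$. From any sequence $\gep\to0$, extract a subsequence along which $a_\gep(q,\delta,s,k)$ converges whenever $q,1/\delta,s,k$ are integers. We work along this subsequence.

Fix $\eta\in(0,\frac12)$ and finitely many pairs $(\varphi,\cA)$ with $\cA\in\bigcup_k\cF_k$. By Lemma \ref{cross} and \eqref{discr}, we can choose $q$ large and then $\delta$ small so that, for small $\gep$, the following holds with probability at least $1-\eta$.
\begin{itemize}
\item $\Omega_q$ occurs, and $X_j\le b_j^++q/3$ on $K^{e^{-j}}$ for all $j\le T$.
\item The supremum in \eqref{discr} is at most $\eta$.
\item If $z\in K^\gep$ and $(Y_\gep+\varphi)(z)\ge b_T-1$, then $Y_\gep+\varphi$ differs from its value at $z$ by at most $\eta$ on $B(z,\delta\gep)$.
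\end{itemize}
On this event $\tilde u_j\ge0$ on $K^\gep$ for all $j\le T$. Hence $\cM(\varphi)>2\eta$ implies $V\ge|B(0,\delta)|$, while $V>0$ implies $\cM(\varphi)>-2\eta$. For $s$ large we get
$$\ind_{\{\cM(\varphi)\le-2\eta\}}\le e^{-sV}\le\ind_{\{\cM(\varphi)\le2\eta\}}+\eta .$$
Now take $k$ large, and use Propositions \ref{poisson} and \ref{chaosprop} together with the bound $|e^{-ax}-e^{-ay}|\le|\log(x/y)|$, valid for all $a\ge0$. We obtain a number $a\ge0$ such that, for each of our pairs,
\begin{multline}\label{sandwich}
\limsup\bbP[\cA,\ \cM(\varphi)\le-2\eta]-10\eta\le\bbE\big[\ind_\cA e^{-aD(e^{\gamma\varphi})}\big]\\
\le\liminf\bbP[\cA,\ \cM(\varphi)\le2\eta]+10\eta .
\end{multline}
Since $0<D(K)<\infty$, the set of $a\in[0,\infty]$ satisfying \eqref{sandwich} is closed. It shrinks when $\eta$ decreases or when pairs are added. By compactness, a single $a\in[0,\infty]$ works for all $\eta$, $\varphi$ and $\cA$. Applying \eqref{sandwich} to $\varphi\pm2\eta$ and letting $\eta\to0$, we get
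\begin{equation}\label{subseq}
\lim\bbP[\cA,\ \cM(\varphi)\le0]=\bbE\big[\ind_\cA e^{-aD(e^{\gamma\varphi})}\big].
\end{equation}
This extends to all events by conditioning on $\bigvee_k\cF_k$ and approximating.

By Lemma \ref{cross}(ii), $\cM(0)$ is tight from above, so $a<\infty$. If $a=0$, then $\cM(0)\to-\infty$ in probability. The gradient bound in Lemma \ref{cross}(ii) then gives $\max_{K^\gep}Y_\gep-b_T\to-\infty$ in probability. In view of \eqref{discr}, this contradicts Lemma \ref{lower}. Hence $0<a<\infty$.

Finally, define $m_\gep$ as the least $m$ such that $\bbP[\max_KY_\gep\le m]\ge\bbE[e^{-D(K)}]$. The function $x\mapsto\bbE[\exp(-ae^{-\gamma x}D(K))]$ is continuous and strictly increasing. So \eqref{subseq} implies that $m_\gep-b_T\to\gamma^{-1}\log a$, and that \eqref{maineq} holds, along our subsequence. The initial sequence was arbitrary. Thus \eqref{maineq} holds and $m_\gep-b_T$ is bounded. The expansions of $m_\gep$ follow from Lemma \ref{barrier}. \qed

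\subsection{Moment estimates}
Fix $\eta>0$, and take $L$ and $K'_\gep$ from (H2). In this subsection and the next we work on the event described in (H2). Fix $k\ge1$, let $\gep$ be small, and set
$$w^-(z):=w(z)\,\ind_{\{\tilde u_j(z)\ge2\la j\ra^\chi\ \forall j\in[k,T-k]\}}\,\ind_{K'_\gep}(z),\qquad V^-:=\int w^-\dd\fm .$$
We bound $\ind_{\{\tilde Y>b_T\}}$ by $e^{(\gamma+1)(\tilde Y-b_T)}$ and apply Lemma \ref{tilt} to the walk $U_j(z)-q$ and the barrier $\beta^+$. The variable $\tilde Y(z)-U_T(z)$ is tame. Using Lemma \ref{walk}(i), \eqref{key} and the Cauchy--Schwarz inequality under $\bbQ$, we get
\begin{equation}\label{first}
\bbE_0[w(z)e^{G}]\le C_qe^{-h(T)},\qquad\bbE_0[w(z)\ind_E]\le C_qe^{-h(T)}\,\bQ^1[E]^{1/2},
\end{equation}
for every tame $G$ and every event $E$ concerning the depths $\tilde u_j(z)$. Lemma \ref{walk}(iv) then yields
\begin{equation}\label{defect}
\bbE_0[V-V^-]\le C_q\big(\Theta_\gep k^{(\chi+\omega-1)/2}+\eta\big).
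\end{equation}

Next we apply Lemma \ref{tilt} on $[n,T]$, given $\cF_n$. The variable $G_n(z):=(\gamma+1)(\bbE[\tilde Y(z)|\cF_n]-U_n(z))$ is tame, and it vanishes for $n\le n_*$. By Lemma \ref{walk}(i) and \eqref{supermult}, $Z^1_{n,T}(y)\le e^{Cy^{\omega'}}Z_T/Z_n$. With \eqref{key} this gives
\begin{equation}\label{condw}
\bbE[w(z)\,|\,\cF_n]\le C_q\,e^{h(n)-h(T)+\gamma\la n\ra^\chi-\frac34\gamma\tilde u_n(z)}\,e^{G_n(z)}\ind_{\{\tilde u_n(z)\ge0\}}.
\end{equation}
The restrictions of $w^-$ to two sets at distance larger than $3e^{-n}$ are independent given $\cF_n$. Combining \eqref{condw} and \eqref{first}, we obtain for $k\le n\le T-k$ and $|z-z'|>3e^{-n}$
\begin{equation}\label{two}
\bbE_0[w^-(z)w^-(z')]\le C_qe^{h(n)-2h(T)-\gamma\la n\ra^\chi/2}.
\end{equation}
The same bound with $n=k$ holds for $\bbE_0\big[\bbE[w^-(z)|\cF_k]\,\bbE[w^-(z')|\cF_k]\big]$, for all $z,z'$.

Set $R:=9e^k$, $r:=R\gep$ and $r':=6e^{-k}$, and define
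$$\mathcal E:=\iint_{r<|z-z'|\le r'}\bbE[w^-(z)w^-(z')|\cF_k]\,\dd\fm^{\otimes2}+\iint_{|z-z'|\le r'}\bbE[w^-(z)|\cF_k]\,\bbE[w^-(z')|\cF_k]\,\dd\fm^{\otimes2}.$$
The intervals $(3e^{-n},9e^{-n}]$ with $k\le n\le T-k$ cover $(r,r']$. The bound in (H2) remains true for the distance $9e^{-n}$, with a larger constant, as one sees by cutting space into small cubes and using Cauchy--Schwarz. Hence
\begin{equation}\label{Ebound}
\bbE_0[\mathcal E]\le C_qL\sum_{n\ge k}e^{n^\zeta-\gamma n^\chi/2}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lower}]
Apply Lemma \ref{tilt} to the walk $U_j(z)-q/3$, which starts at depth $0$ below $b^+$. Under this measure $\bbQ$, the final depth and $\tilde Y-U_T$ have laws which do not depend on $q$. They are tight, by Lemmas \ref{walk}(i) and \ref{tilt}. So for $q$ large we have $w(z)=1$ with $\bbQ$-probability at least $\frac12$. The weight in \eqref{tilteq} is at most one, so \eqref{key} gives $\bbE_0[w(z)]\ge ce^{-h(T)}$. Thus $\bbE_0[V]\ge c\,\nu_\gep(\bbR^d)$.

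By (H1)--(H3) and \eqref{defect}, we can choose $\eta$ and then $k$ so that, with probability at least $\frac12$, $\Theta_\gep$ is bounded and $\bbE_0[V^-]\ge c'>0$. On this event $\bbE_0[(V^-)^2]$ is bounded. Indeed, pairs at distance at most $r$ contribute at most $|B(0,R)|\,\bbE_0[V]$, pairs at distance in $(r,r']$ are controlled by \eqref{Ebound}, and the others by \eqref{two} with $n=k$. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\subsection{Poisson approximation}
Let $V_z:=\int_{B(z,r)}w\,\dd\fm$ and
$$\Lambda(\tau):=\int\bbE\big[w(z)e^{-\tau V_z}\,\big|\,\cF_k\big]\fm(\dd z).$$
Define $V_z^-$ and $\Lambda^-$ in the same way from $w^-$. The function $\phi(\tau):=\bbE[e^{-\tau V^-}|\cF_k]$ satisfies
$$-\phi'(\tau)=\int\bbE[w^-(z)e^{-\tau V^-}|\cF_k]\,\fm(\dd z).$$
In the integrand, remove from $V^-$ the contribution of $B(z,r')\setminus B(z,r)$. Given $\cF_k$, the contribution of the complement of $B(z,r')$ is independent of $(w^-(z),V_z^-)$, so the expectation factorizes. Then restore the contribution of $B(z,r')$ in the second factor. The two changes have a total cost of at most $\tau\mathcal E$, so that $|\phi'+\Lambda^-\phi|\le\tau\mathcal E$. Since $\Lambda^-\ge0$ and $\phi(0)=1$,
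\begin{equation}\label{stein}
\Big|\phi(s)-\exp\Big(-\int_0^s\Lambda^-(\tau)\dd\tau\Big)\Big|\le s^2\mathcal E .
\end{equation}

We must now compare $\Lambda^-$ with $\Lambda$, with a constant that does not depend on $R$. Cover a ball $B(z',r)$ by $C_d$ disjoint sets of diameter at most $r$. On such a set, $V_z^-$ is at least the mass $x$ given to the set by $w^-\dd\fm$. As $\tau xe^{-\tau x}\le1$, we get $\int_{B(z',r)}\tau w^-(z)e^{-\tau V^-_z}\fm(\dd z)\le C_d$. By Fubini's theorem,
$$\int w^-(z)\big(e^{-\tau V_z^-}-e^{-\tau V_z}\big)\fm(\dd z)\le\int\tau w^-(z)e^{-\tau V_z^-}(V_z-V^-_z)\,\fm(\dd z)\le C_d(V-V^-).$$
Thus $|\Lambda-\Lambda^-|\le(C_d+1)\,\bbE[V-V^-|\cF_k]$. We combine this with \eqref{defect}, \eqref{Ebound} and \eqref{stein}, and let $\gep\to0$, then $k\to\infty$, then $\eta\to0$. This gives
\begin{equation}\label{pois}
\lim_{k\to\infty}\limsup_{\gep\to0}\bbE\Big|\,\bbE[e^{-sV}|\cF_k]-\exp\Big(-\int_0^s\Lambda(\tau)\dd\tau\Big)\Big|=0 .
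\end{equation}

\subsection{Identification of the intensity}
To finish the proof of Proposition \ref{poisson}, it is enough to show that for fixed $k$
\begin{equation}\label{intensity}
\int_0^s\Lambda(\tau)\,\dd\tau-a_\gep\,\mu(\cD_k)\to0\quad\text{in probability.}
\end{equation}
Since $V_z\le|B(0,R)|$, we may expand the exponential. Writing $\bz=(z_1,\dots,z_l)$ and $z_0=0$,
\begin{equation}\label{series}
\int_0^s\Lambda(\tau)\,\dd\tau=\sum_{l\ge0}\frac{(-1)^ls^{l+1}}{(l+1)!}\int_{B(0,R)^l}I(\bz)\,\dd\bz,
\end{equation}
where
$$I(\bz):=\gep^{-d}\int\prod_{i=0}^l\ind_{K^{\delta\gep}}(z+\gep z_i)\ \bbE\Big[\prod_{i=0}^lw(z+\gep z_i)\,\Big|\,\cF_k\Big]\dd z .$$
By \eqref{condw}, $0\le I(\bz)\le C_{q,k}\Theta_\gep$.

We discard two contributions to $I(\bz)$, both of which tend to zero in probability. The first comes from the points $z$ for which $B(z,r)$ is not inside one cube of the grid. Their $\nu_\gep$-mass, averaged over the shift, is $O(\Theta_\gep re^{3T/4})$. The second comes from the event $\{\tilde u_{n_*}(z)>n_*^{\omega_1}\}$. It is negligible by \eqref{first}, Lemma \ref{walk}(ii) and Markov's inequality.

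For the remaining $z$, all the points $z+\gep z_i$ share the same trajectory up to time $n_*$. By stationarity,
$$\bbE\Big[\prod_iw(z+\gep z_i)\,\Big|\,\cF_{n_*}\Big]=\ind_{\{u_j([z])\ge0\ \forall j\le n_*\}}\,\Psi_\gep\big(u_{n_*}([z]);\bz\big),$$
where $\Psi_\gep$ is deterministic and does not depend on $z$ or $\varphi$. It is unchanged when $\bz$ is replaced by $O\bz=(Oz_1,\dots,Oz_l)$, because the layers are isotropic and $\theta$ is radial. By the Cameron--Martin formula, the conditional expectation given $\cF_k$ of the part we have kept is
$$\ind_{\{u_j([z])\ge0\ \forall j\le k\}}\,e^{\gamma U_k(z)-\alpha k}\int_0^{n_*^{\omega_1}}p_{k,n_*}\big(u_k([z]),y'\big)\,e^{\alpha n_*-\gamma(\bar b_{n_*}+q-y')}\,\Psi_\gep(y';\bz)\,\dd y' .$$
By Lemma \ref{ratio} this equals $(1+o(1))\,\cD_k([z])\,e^{-h(T)}\pi_\gep(\bz)$, almost surely and uniformly in $z\in K^1$, where
$$\pi_\gep(\bz):=e^{h(T)}\int_0^{n_*^{\omega_1}}p_{0,n_*}(0,y')\,e^{\alpha n_*-\gamma(\bar b_{n_*}+q-y')}\,\Psi_\gep(y';\bz)\,\dd y' .$$
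The same computation with $k=0$ and $\varphi=0$, compared with \eqref{first}, shows that $\pi_\gep\le C_q$ uniformly in $l$ and $\bz$.

It remains to treat the geometric factor. For $J\subset\{0,\dots,l\}$ let $F_J:=\bigcup_{i\in J}B(-z_i,\delta)$. By inclusion--exclusion,
$$\prod_{i=0}^l\ind_{K^{\delta\gep}}(z+\gep z_i)=\sum_{J\ne\emptyset}(-1)^{|J|+1}\ind_{K+\gep F_J}(z).$$
Replace $\bz$ by $O\bz$ and average over $O$, which leaves \eqref{series} unchanged. We find that
$$\int I(O\bz)\,\dd O=\pi_\gep(\bz)\int\cD_k([z])\,\nu_{\gep,\bz}(\dd z)+o(1),\qquad \nu_{\gep,\bz}:=\sum_{J\ne\emptyset}(-1)^{|J|+1}\nu^{F_J}_\gep,$$
with $0\le\nu_{\gep,\bz}\le\nu_\gep$. Let $v_\gep(\bz)$ be the lower median of $\nu_{\gep,\bz}(\bbR^d)/\mu(\bbR^d)$. By (H3) it is bounded uniformly in $l$ and $\bz$, and $\nu_{\gep,\bz}-v_\gep(\bz)\mu\to0$ weakly in probability.

The function $\cD_k$ is bounded. Almost surely it is continuous at $\mu$-almost every point, since $\bbP_0[u_j(x)=0]=0$ for each $x$ and $j$. Therefore
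$$\int I(O\bz)\,\dd O-\pi_\gep(\bz)v_\gep(\bz)\mu(\cD_k)\to0\quad\text{in probability.}$$
On the event where $\Theta_\gep$ and $\mu(\bbR^d)$ are at most a given constant, all these quantities are uniformly bounded. Dominated convergence in \eqref{series} now gives \eqref{intensity}, with $a_\gep$ the positive part of
$$\sum_{l\ge0}\frac{(-1)^ls^{l+1}}{(l+1)!}\int_{B(0,R)^l}\pi_\gep(\bz)v_\gep(\bz)\,\dd\bz .$$
Taking the positive part is harmless because $\Lambda\ge0$. Together with \eqref{pois}, this proves Proposition \ref{poisson}. \qed

\section{Proof of the applications}\label{secappl}

We check (H3) by means of the following observation. Suppose that $K$ can be written as a finite union of pieces $K_i$ of arbitrarily small diameter, and that $\mu=\sum\mu_i$ with $\mu_i$ carried by $K_i$. Suppose that the total mass of $\nu_\gep^F$ is $v_\gep(F)\mu(\bbR^d)+o(1)$, and that the same holds for each pair $(K_i,\mu_i)$. The measure $\nu^F_\gep$ is dominated by the sum of its analogues for the pieces, and the two have asymptotically the same mass. So their difference tends to zero in total variation, and (H3) follows.

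\subsection{Self-similar sets}
Let $r_1,\dots,r_m$ be the contraction ratios, and normalize $\mu$ to be a probability. By \cite{Hut}, $\mu(B(x,r))\asymp r^\alpha$ for $x\in K$ and $r\le1$, and distinct cylinders of the same generation have $\mu$-null intersection. The first property gives (H1) and (H2). It also shows that $f(t):=\gep^{\alpha-d}\int|K+\gep OF|\,\dd O\asymp1$.

For a cylinder $K_{\mathbf i}$ with ratio $r_{\mathbf i}$, the analogue of $f(t)$ is $r_{\mathbf i}^\alpha f(t+\log r_{\mathbf i})$. The neighborhoods of two distinct cylinders of generation $n$ overlap in a volume $o(\gep^{d-\alpha})$, by the two properties above. Hence, for fixed $n$,
$$f(t)=\sum_{|\mathbf i|=n}r_{\mathbf i}^\alpha f(t+\log r_{\mathbf i})+o(1).$$
The sum is an expectation over a multinomial vector with $n$ trials and probabilities $r_j^\alpha$. Adding one to its $j$-th coordinate gives a law whose total variation distance to the multinomial law with $n+1$ trials tends to zero as $n\to\infty$. So $f(t+\log r_j)-f(t)\to0$ as $t\to\infty$. The observation applies to the cylinders, with $v_\gep(F)=e^{\alpha(t-T)}f(t)$.

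\subsection{Self-similar curves}
In case (b), $\Gamma$ is continuous, has stationary increments and is self-similar with index $1/\alpha$. With $\varrho:=\mathrm{diam}\,\Gamma([0,1])$, we have
\begin{equation}\label{curvemom}
\bbE[\varrho^d]<\infty,\qquad\bbE\int_0^\infty\ind_{\{|\Gamma(s)-\Gamma(0)|\le1\}}\dd s<\infty .
\end{equation}
This is elementary for fractional Brownian motion with $Hd>1$. For SLE, stationarity and scaling are proved in \cite[Corollary 4.7]{Zh2}, and the bounds \eqref{curvemom} in \cite[Sections 3.1 and 3.2]{Zh1}.

Cutting $[0,1]$ into $\lceil e^{\alpha n}\rceil$ equal intervals gives $\bbE[N(K,e^{-n})]\le Ce^{\alpha n}$, and (H1) follows from Markov's inequality. Next, cut $[0,1]$ into $\lceil\gep^{-\alpha}\rceil$ equal intervals. Let $K'_\gep$ be the union of the $\gep$-neighborhoods of those arcs whose diameter is at most $B\gep$. Then $\bbE[\nu_\gep(K^\gep\setminus K'_\gep)]\le C\bbE[(1+\varrho)^d;\varrho>B]$, which is small for $B$ large. The pair measure in (H2) is at most $C_B\,\mu^{\otimes2}\{|x-y|\le C_Be^{-n}\}$. By \eqref{curvemom} and scaling,
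\begin{equation}\label{curvepair}
\bbE\big[\mu^{\otimes2}\{|x-y|\le r\}\big]\le Cr^\alpha,
\end{equation}
so (H2) follows from Markov's inequality as well.

For (H3) we use the subadditivity argument of Kesten, Spitzer and Whitman. By Kingman's theorem \cite{Kin}, $s^{-1}\int|\Gamma([-s,0])+OF|\,\dd O$ converges almost surely and in $L^1$ to a limit $c(F)$, which is invariant under time shifts. It is deterministic for fractional Brownian motion, whose increments are ergodic.

For SLE, $\Gamma|_{(-\infty,0]}$ is a whole-plane $\mathrm{SLE}_\kappa(2)$ from $\infty$ to $0$. The limit $c(F)$ is determined by an arbitrarily short initial part of this curve, up to rotation. It is thus measurable with respect to the remote past of the angle between the driving function and the force point. This angle is a stationary diffusion whose transition densities at large times are uniformly comparable to the invariant density \cite[Section 4]{Zh1}. Its remote past is therefore trivial, and $c(F)$ is again deterministic.

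By scaling, $\gep^{\alpha-d}\int|\Gamma([a,b])+\gep OF|\,\dd O\to c(F)(b-a)$ in probability. The Cauchy--Schwarz inequality gives $|K^\gep|\ge c\gep^d/\mu^{\otimes2}\{|x-y|\le2\gep\}$, so $c(F)>0$ by \eqref{curvepair}. The observation applies to small arcs.

\subsection{Planar Brownian motion}
We use two classical facts \cite[Chapter VI]{LG}. First, $t\,|\Gamma([a,b])+\gep F|\to\pi(b-a)$ in $L^2$ for every nonpolar compact set $F$. This gives (H3). Second, for $t\ge1$ we have $\bbP[x\in K^\gep]\le g(x)/t$, where $g$ is integrable and $g(x)\le C(1+\log_+\frac1{|x|})$. This gives $\bbE[N(K,e^{-n})]\le Ce^{2n}/(n+1)$, and hence (H1). By the strong Markov property it also gives
$$\bbP[x,y\in K^\gep]\le Ct^{-2}(g(x)+g(y))\big(1+\log_+\tfrac1{|x-y|}\big).$$
So $\bbE[\nu_\gep^{\otimes2}\{|x-y|\le e^{-n}\}]\le C(n+1)e^{-2n}$, and (H2) holds with $K'_\gep=K^\gep$.

\subsection{Cantor sets}
Let $l_n=2^{-n}e^{-\vartheta(n)}$. Define $h$ by $h(\log1/l_n)=n\log2$ and linear interpolation. Then $h(s)=s-\vartheta(n(s))$ for a Lipschitz function $n(s)$, with $\vartheta$ interpolated linearly, so \eqref{holder} holds. The $2^n$ pieces of generation $n$ are translates of each other, and their left endpoints are $l_n$-separated. Hence $N(K,l_n)\asymp2^n$, and for $l_n\ge\gep$ a ball of radius $l_n$ has $\nu_\gep$-mass at most $C2^{-n}$. This gives (H1) and (H2). For fixed $n$ and small $\gep$, the neighborhoods of the pieces are disjoint and have equal mass, which gives (H3). \qed

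\appendix

\section{Proof of the technical estimates}\label{app}

\subsection{The mean slope of the conditioned walk}
Fix $n$, $\lambda\ge0$ and $S_0=\beta_0-y$, and write $\bQ=\bQ^\lambda$. By Pr\'ekopa's theorem \cite{Prek}, the nondecreasing function
$$\Phi(\beta):=\log\bE\big[e^{\lambda S_n}\,;\ S_j\le\beta_j\ \ \forall j\in[1,n]\big]$$
is concave in $(\beta_1,\dots,\beta_n)$. Set $\sigma_j:=\bQ[\xi_j]$ for $j\le n$, $\sigma_{n+1}:=\lambda$, and $\ell_j:=\sigma_{j+1}-\sigma_j$. If $g_0=0$ and $v_j=g_j-g_{j-1}$, the Cameron--Martin formula gives
$$\Phi(\beta+g)-\Phi(\beta)=\lambda g_n-\tfrac12|v|^2+\log\bQ[e^{-v\cdot\xi}].$$
Hence $\partial_j\Phi=\ell_j$. In particular $\ell_j\ge0$, so $\sigma$ is nondecreasing, and $\partial_y\log Z^\lambda_{0,n}(y)=-\sigma_1$. Concavity now yields
\begin{equation}\label{concave}
\Phi(\beta+g)-\Phi(\beta)\le\sum_jg_j\ell_j,\qquad\bQ\big[e^{v\cdot(\xi-\sigma)}\big]\le e^{|v|^2/2},\qquad\ell_j\le-\log\bQ[u_j\ge1].
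\end{equation}
The last bound is the first one with $g=-\ind_{\{j\}}$.

\begin{lemma}\label{slope}
Assume that $\beta_j\ge\beta_0-Aj^\omega$ for all $j\le n$.
\begin{itemize}
\item[(a)] For all $\lambda,y\ge0$ and $j\le n$, we have $-C(j+y^{1/\omega})^{\omega-1}\le\sigma_j\le\lambda$, with $C=C(A,\omega)$. The lower bound also holds for the walk conditioned in addition on $u_n=0$.
\item[(b)] Assume also that $\beta_j\ge\beta_n-A(n-j)^\omega$ for all $j\le n$, and that $y=0$ and $\lambda=1$. Then $\sigma_j\le C(n+1-j)^{\omega-1}$ and $p_{0,n}(0,y')\le Ce^{Cy'^{\omega'}}Z_n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The upper bound is the monotonicity of $\sigma$. For the lower bound, set $r:=j+y^{1/\omega}$ and $\delta:=Br^{\omega-1}$ with $B$ large, and suppose that $\sigma_j\le-2\delta$. Let $J\in(j,n+1]$ be the first index with $\sigma_J>-\delta$. For $j\le i<J$ we have $\bQ[S_i]\le S_0-\delta i$.

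Note that $r^\omega\le y+r^{\omega-1}i$, and that $i^\omega\le\eta r^\omega+C_\eta r^{\omega-1}i$ for every $\eta>0$. Thus $(A+1)i^\omega\le\frac12(y+\delta i)$ for $B$ large, and so $\bQ[u_i]-1\ge\frac12(y+\delta i)$. By the sub-Gaussian bound in \eqref{concave},
$$\bQ[u_i<1]\le e^{-(y+\delta i)^2/(8i)}\le e^{-Br^{2\omega-1}/16-\delta^2i/16}\le\tfrac12 .$$
The last bound in \eqref{concave} then gives
$$\delta<\sigma_J-\sigma_j=\sum_{i=j}^{J-1}\ell_i\le32\,\delta^{-2}e^{-Br^{2\omega-1}/16}.$$
Since $\omega>\frac12$, this fails for all $r\ge1$ once $B$ is large. The bound is uniform in $\lambda$, and letting $\lambda\to\infty$ gives the statement for the bridge.

(b) Condition on $u_n=y'$ and reverse time. We obtain a bridge from depth $y'$ to depth $0$, to which (a) applies. Hence the conditional mean of $\xi_j$ is at most $C(n+1-j+y'^{1/\omega})^{\omega-1}$, which gives the first claim. The derivative $\partial_{y'}\log p_{0,n}(0,y')$ is the conditional mean of $\xi_n$. Integrating, we get $p_{0,n}(0,y')\le e^{Cy'^{\omega'}}p_{0,n}(0,0)$. For $y'\le1$ the same derivative is at least $-C$, by (a) applied with $\beta_n$ lowered by $y'$. So $Z_n\ge c\,p_{0,n}(0,0)$.
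\end{proof}

Under the assumptions of (b), it follows that for $y=0$ and $i\ge1$
\begin{equation}\label{push}
\sum_{j=i}^{n-i}\ell_j\le Ci^{\omega-1}\quad(\lambda=1),\qquad\qquad\sum_{j=i}^n\ell_j\le Ci^{\omega-1}\quad(\lambda=0).
\end{equation}

\subsection{Proof of Lemma \ref{walk}}
Item (i) follows from Lemma \ref{slope}, after integrating $\partial_y\log Z^\lambda_{0,n}=-\sigma_1$. Item (ii) follows from Lemma \ref{slope}(a) and \eqref{concave}.

For (iii), take $\lambda=1$ and $m=\lfloor n/2\rfloor$. By \eqref{concave},
$$\log\frac{Z_n(\beta+g)}{Z_n(\beta)}\le\sum_jg_j\ell_j-g_n=\sum_{j\le m}g_j\ell_j+\sum_{j>m}(g_j-g_n)\ell_j-\sigma_{m+1}g_n .$$
The two sums add up to at most $B\sum_j(j\wedge(n-j))^\tau\ell_j$, which we bound by summation by parts and \eqref{push}. The last term is $O(n^{\tau+\omega-1})$ by Lemma \ref{slope}. For $\lambda=0$ we bound $\sum_jg_j\ell_j$ directly by \eqref{push}. The reverse inequalities follow by exchanging $\beta$ and $\beta+g$.

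For (iv), we lower $\beta_0$ so that the initial depth is zero. For $\lambda=1$, let $g_j=2(j\wedge(n-j))^\chi$ on $[k,n-k]$ and $g_j=0$ elsewhere. The barrier $\beta-g$ satisfies the assumptions of Lemma \ref{slope}(b), with a larger constant. Applying \eqref{concave} and \eqref{push} to it,
$$-\log\bQ[u_j\ge g_j\ \forall j]=\Phi(\beta)-\Phi(\beta-g)\le\sum_jg_j\,\ell_j(\beta-g)\le Ck^{\chi+\omega-1}.$$
For $\lambda=0$ the same argument applies with $g_j=2j^\chi\ind_{\{j\ge k\}}$. \qed

\subsection{Proof of Lemma \ref{ratio}}
Let $s_n(y,y'):=-\partial_y\log p_{k,n}(y,y')$. This is the mean first step of the bridge from depth $y$ to depth $y'$ below $\beta$. By Holley's inequality, in the form of \cite{Pres}, this bridge is stochastically increasing in its endpoint and in the barrier. Raising both the endpoint and the barrier by a linear function which vanishes at time $k$ adds that function to the bridge. Comparing with this case, we get
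\begin{equation}\label{lip}
|s_n(y,y')-s_n(y,y'')|\le|y'-y''|/(n-k).
\end{equation}
For $N\ge n$, consider the walk conditioned to stay below $\beta$ on $[k,N]$, with either a free endpoint or $u_N=0$. Given $u_n$, it is a bridge on $[k,n]$. The mean of $u_n$ is at most $y+Cn^\omega$, by Lemma \ref{slope}(a). By \eqref{lip}, both $s_N(y,0)$ and $-\partial_y\log Z^0_{k,N}(y)$ are therefore within $(y+Cn^\omega)/(n-k)$ of $s_n(y,0)$.

It follows that these two functions converge locally uniformly to a common limit $s(y)$. So does $s_n(y,y')$, uniformly in $y'\le n^{\omega_1}$. All of them are bounded below by $-C$. Hence $Z^0_{k,n}(y)/Z^0_{k,n}(0)$ and $p_{k,n}(y,y')/p_{k,n}(0,y')$ are at most $e^{Cy}$, and they converge to $\hat H(y):=\exp(-\int_0^ys)$. This proves the case $k=0$. For $k\ge1$, the Markov property at time $k$ and dominated convergence give the result with $H_k=\hat H/\int p_{0,k}(0,y)\hat H(y)\,\dd y$. \qed

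\subsection{Proof of Lemma \ref{barrier}}
For the flat barrier, the classical ballot estimates give $Z_n\asymp n^{-3/2}$ and $Z^0_{0,n}(0)\asymp n^{-1/2}$ (see e.g.\ \cite[Section 2]{ABKV} for the former). The last claim of the lemma then follows from Lemma \ref{walk}(iii).

We next show that every $\omega$-H\"older barrier satisfies
\begin{equation}\label{incr}
|\log Z_{n+k}-\log Z_n|\le Ck^{2\omega-1}\qquad(n\ge0,\ k\ge1),
\end{equation}
where $C$ depends only on $\omega$ and the H\"older constant. Lemma \ref{walk}(iii) with $\tau=\omega$ gives $Z^1_{n,n+k}(0)\ge e^{-Ck^{2\omega-1}}$, so the lower bound on $Z_{n+k}/Z_n$ follows from \eqref{supermult}. For the upper bound we may assume $n\ge1$. Take $\lambda=k^{\omega-1}\le1$. Bounding $e^{-u}$ by $e^{-\lambda u}$ and dropping the barrier, we get $Z^1_{n,n+k}(y)\le e^{-\lambda y+Ck^{2\omega-1}}$. By Lemma \ref{walk}(i),
$$Z_{n+k}\le CZ_n\,e^{Ck^{2\omega-1}}\int_0^\infty e^{Cy^{\omega'}-\lambda y}\dd y\le Z_n\,e^{C'k^{2\omega-1}},$$
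because $\lambda^{-\omega'/(1-\omega')}=k^{2\omega-1}$. This proves \eqref{incr}.

Let $\mathcal C$ be the set of sequences $f$ with $f_0=0$ and $|f_i-f_j|\le|i-j|^\omega$. It is convex, and compact for the product topology. Fix a large integer $L$. To $f\in\mathcal C$ associate the sequence which equals $\log Z_n((\rho+f)/\gamma)$ at the multiples $n$ of $L$ and is affine in between. By \eqref{incr}, its $\omega$-H\"older constant is at most $3CL^{\omega-1}$, which is less than one for $L$ large. We have thus defined a continuous map from $\mathcal C$ to itself. By the Schauder--Tychonoff theorem it has a fixed point $f$. By \eqref{incr} again, $\beta=(\rho+f)/\gamma$ has the required properties. \qed

\subsection{Proof of Lemma \ref{tilt}}
The identity \eqref{tilteq} and the law of the walk follow from the Cameron--Martin formula, since $\gamma^2=2\alpha$. Let $\xi'_j=\Delta_j(x_j)$, and write
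$$G(z)=\sum_{j=k+1}^n\mathrm{Cov}(G(z),\xi'_j)\,\xi'_j+G^\perp(z).$$
The field $G^\perp$ is independent of the walk, so it has the same law under $\bbQ$ as under $\bbP$. Its variance and the variance of its increments are bounded by those of $G$. The inequalities of Dudley and Borell then give $\bbE[e^{\sup|G^\perp|}]\le C$. Tameness gives $\sum_j\sup_z|\mathrm{Cov}(G(z),\xi'_j)|\le C$. By Jensen's inequality, the exponential moment of the supremum of the first sum is at most $\max_j\bbQ[e^{C|\xi'_j|}]$. This is bounded by Lemma \ref{walk}(ii). \qed

\subsection{Proof of Lemma \ref{cross}}
(i) Let $n\ge1$ be the first time at which the barrier is crossed. Cover $K^{e^{-n}}$ by $N(K,e^{-n})$ balls of radius $2e^{-n}$ centered in $K$. The center $x$ of one of them satisfies $X_j(x)\le b^+_j+q$ for $j<n$, and $X_{n-1}(x)+\sup G>b^+_n+q$, where $G(z)=X_n(x+2e^{-n}z)-X_{n-1}(x)$ is tame. By Lemma \ref{tilt}, Lemma \ref{walk}(i) and \eqref{key}, for a given $x$ this has probability at most
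$$Ce^{-\alpha(n-1)-\gamma(\beta^+_{n-1}+q)}Z^1_{0,n-1}(q;\beta^+)\le Ce^{-h(n)-\gamma\la n\ra^\chi-\gamma q/2}.$$
Summing over $x$ and $n$ gives $C\Theta_\gep e^{-\gamma q/2}\sum_ne^{\la n\ra^\zeta-\gamma\la n\ra^\chi}$, and the last sum is bounded.

(ii) Cover $K$ by at most $\Theta_\gep e^{h(T)}$ balls of radius $e^{-T}$ centered in $K$. Outside the event in (i), $\Sigma_\gep$ is at most the sum over the centers $x$ of
$$\ind_{\{X_j(x)\le b^+_j+q\ \forall j\le T\}}\ e^{(\gamma+1)(\sup_{B(x,3e^{-T})}Y_\gep-b_T)}\Big(1+\gep\sup_{B(x,3e^{-T})}|\nabla Y_\gep|\Big).$$
By Lemma \ref{tilt}, H\"older's inequality and \eqref{key}, each term has expectation at most $C_qe^{-h(T)}$. Tightness follows from (i) and (H1). \qed

\end{document}
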